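\documentclass[oneside]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{lemma}[equation]{Lemma}

\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}

\begin{document}

\title{Sandpile solitons via comparison with translates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sandpile model, solitons, husking, discrete superharmonic functions}

\begin{abstract}
Let $A\subset\ZZ^n$ be the vertex set of a polytope with no other lattice
points, and let $\Psi(z)=\min_{p\in A}(p\cdot z+c_p)$ with $c_p\in\ZZ$.
N.~Kalinin proved that there is a least integer-valued superharmonic function
which agrees with $\Psi$ ``at infinity'', and used the case of a segment to
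classify sandpile solitons on $\ZZ^n$.

We give short self-contained proofs of both results. The least function is
obtained for all polytopes at once, from the minimum principle and the
pigeonhole principle. Its difference from $\Psi$ is bounded in terms of $A$
alone.
\end{abstract}

\maketitle

\section{Introduction. Solitons on $\ZZ^n$}

Two points of $\ZZ^n$ are \emph{neighbours}, $z\sim z'$, if they differ by
$\pm e_i$ for a coordinate vector $e_i$. A \emph{state}
$\phi:\ZZ^n\to\ZZ_{\geq0}$ records a number of grains at each point, and it is
\emph{stable} if $\phi\leq 2n-1$. A \emph{toppling} at $z$ moves one grain from
$z$ to each neighbour. It is \emph{legal} if $z$ holds at least $2n$ grains.

\begin{definition}
Let $\phi$ be a stable state which equals $2n-1$ at $z_0$ and at some neighbour
of $z_0$. The \emph{wave} from $z_0$ is one toppling at $z_0$ followed by legal
topplings, ordered so that every point which acquires $2n$ grains eventually
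topples. Its outcome is a stable state $W^{z_0}\phi$, and its \emph{toppling
function} counts the topplings at each point.
\end{definition}

\begin{definition}
A stable state $\phi$ is \emph{$w$-movable}, where $w\in\ZZ^n$, if
$W^{z_0}\phi=\phi(\cdot+w)\neq\phi$ for some $z_0$. It is a \emph{soliton of
direction} $q\in\ZZ^n\setminus\{0\}$ if it is $w$-movable for some $w$, is
periodic under a sublattice of rank $n-1$, and equals $2n-1$ outside a
\emph{slab} $\{|q\cdot z|\leq C\}$.
\end{definition}

Our first goal is a new proof of the following classification, due to Kalinin
\cite[Theorem~1]{K}. A vector is \emph{primitive} if its coordinates have
greatest common divisor one.

\begin{theorem}\label{th_soliton}
For every primitive $q\in\ZZ^n$ there is exactly one soliton of direction $q$,
up to translation. It is $w$-movable if and only if $q\cdot w=\pm1$.
\end{theorem}

The wording differs from \cite{K} in two places. There the soliton is called
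$q$-movable, but the shift actually obtained in \cite[Section~3]{K} is the one
above; a shift by $q$ takes $q\cdot q$ waves. Also, periodicity belongs to the
definition of a soliton in \cite{K} but is not repeated in the theorem. It cannot
be dropped, see Remark~\ref{rem_periodic}.

These patterns were found in the plane by S.~Caracciolo, G.~Paoletti and
A.~Sportiello \cite{CPS}, and T.~Sadhu and D.~Dhar \cite{SD} related them to
piecewise linear functions. Kalinin and M.~Shkolnikov \cite{KS} proved
Theorem~\ref{th_soliton} for $n=2$ by introducing the operation now called
\emph{husking}. It is a basic tool in their scaling limit theorem \cite{KS2}.

Our second goal is the result on which the classification rests. The $k$-husking
of $\Psi(z)=\min_{p\in A}(p\cdot z+c_p)$ lowers $\Psi$ near its corners as far
as possible, but by at most $k$, keeping it superharmonic and integer-valued.
If all lattice points of the convex hull of $A$ are vertices, then the huskings
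stabilise as $k\to\infty$ (Theorem~\ref{th_stab}). A segment gives a soliton,
and larger polytopes describe how solitons meet. This was proved in \cite{KS}
for $n=2$ and in \cite[Section~12]{K} in general; we know of no other proofs.

The proof in \cite{K} is an induction over the faces of the polytope. It husks
along the faces first, and shows that the set affected by further husking is
finite and grows linearly in $k$, with bounds from above and from below. It then
finds a large ball in this set on which the husking is affine. It also needs a
theory of husking one layer at a time, and Duffin's gradient estimate.

We use none of this except the idea of looking for an affine piece. Comparing a
husking with its own translates shows that it is Lipschitz, uniformly in $k$.
It follows that there is an affine piece within a \emph{fixed} distance of
\emph{every} point. On such a piece the husking touches $\Psi$, so it is
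uniformly close to $\Psi$ everywhere. The definitions are in
Section~\ref{sec_husk}, this argument occupies
Sections~\ref{sec_facts}--\ref{sec_stab}, and Theorem~\ref{th_soliton} is
deduced in Section~\ref{sec_soliton}.

Several ingredients are borrowed. The descending path in Lemma~\ref{lem_flat} and
the summation of the Laplacian in Lemma~\ref{lem_affine} occur in \cite{KS,K}.
Lemma~\ref{lem_touch} is a version of the last lemma of \cite[Section~5]{KS}.
Comparison with translates is a classical source of gradient bounds in the
calculus of variations, and \cite[Section~8]{K} applies it to the periods of
$\Psi$; see \cite{AS} for a relative which uses reflections. What is new is to
apply it to all translations, with a suitable additive constant, and to use the
resulting bound to make the whole argument local. Section numbers in
\cite{KS,K} refer to the arXiv versions. No result of these papers is assumed.

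\section{Husking and its stabilisation}\label{sec_husk}

For $u:\ZZ^n\to\ZZ$ put
$$\partial_iu(z)=u(z+e_i)-u(z),\qquad
\Delta u(z)=\sum_{z'\sim z}\bigl(u(z')-u(z)\bigr).$$
We call $u$ \emph{superharmonic} where $\Delta u\leq0$ and \emph{harmonic} where
$\Delta u=0$. If no set is named, we mean on all of $\ZZ^n$. Let
$D(u)=\{\Delta u\neq0\}$. We use the norm $|z|=\sum|z_i|$, and $B_r(X)$ is the
set of lattice points within distance $r$ of a set or a point $X$. The choice of
norm does not affect the next definition.

\begin{definition}[\cite{KS,K}]
Let $\Psi:\ZZ^n\to\ZZ$ be superharmonic and let $k\in\ZZ_{\geq0}$. The class
$\Theta_k(\Psi)$ consists of the superharmonic $G:\ZZ^n\to\ZZ$ such that
$$\Psi-k\leq G\leq\Psi,\qquad
\{G\neq\Psi\}\subset B_C(D(\Psi))\ \text{ for some } C=C(G).$$
The \emph{$k$-husking} $(\Psi)_k$ is the pointwise minimum of this class, which
contains $\Psi$. We write $\Theta(\Psi)=\bigcup_k\Theta_k(\Psi)$.
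\end{definition}

\begin{theorem}\label{th_stab}
Let $A\subset\ZZ^n$ be a nonempty finite set such that every lattice point of its
convex hull is a vertex of that hull. There is $N=N(A)$ such that, for all
integers $c_p$, the function
$$\Psi(z)=\min_{p\in A}(p\cdot z+c_p)$$
satisfies $(\Psi)_k=(\Psi)_N$ for all $k\geq N$. Moreover, $\psi=(\Psi)_N$
belongs to $\Theta_N(\Psi)$, so it is the least element of $\Theta(\Psi)$.
\end{theorem}

The function $\psi$ is the \emph{canonical husking} of $\Psi$. Both $\Psi$ and
its huskings are superharmonic, by part (a) of the next lemma.

\section{Integer-valued superharmonic functions}\label{sec_facts}

All functions in this section map $\ZZ^n$ to $\ZZ$.

\begin{lemma}\label{lem_min}
(a) If a nonempty family of superharmonic functions is bounded below at each
point, then its pointwise minimum is superharmonic.

(b) Let $u$ be superharmonic on a connected set $P$, and let $u\geq d$ on
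$B_1(P)$. If $u=d$ at one point of $P$, then $u=d$ on $P$. In particular, a
superharmonic function on $\ZZ^n$ which is bounded below is constant.
\end{lemma}

\begin{proof}
(a) If the minimum $g$ is attained at $z$ by the member $G$, then
$\Delta g(z)\leq\Delta G(z)\leq0$. (b) If $z\in P$ and $u(z)=d$, then
$\Delta u(z)\leq0$ forces $u=d$ at all neighbours of $z$. For the last claim,
take $d=\min u$.
\end{proof}

\begin{lemma}\label{lem_flat}
Let $r,K\in\ZZ_{\geq0}$. If $u$ is superharmonic on $B_{r+K}(x)$ and its values
there lie in an interval of length $K$, then $u$ is constant on $B_r(x)$.
\end{lemma}

\begin{proof}
Otherwise $u(z_0)>u(z_1)$ for some neighbours $z_0,z_1\in B_r(x)$. Where $u$ is
superharmonic, a point with a higher neighbour also has a lower one. So we can
continue to a path $z_0,z_1,\dots,z_{K+1}$ in $B_{r+K}(x)$ along which $u$
strictly decreases. Then $u(z_0)-u(z_{K+1})\geq K+1$, a contradiction.
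\end{proof}

\begin{lemma}\label{lem_affine}
For positive integers $r,M$ there is $R=R(n,r,M)$ with the following property.
If $g$ is superharmonic and $|\partial_ig|\leq M$ for all $i$, then every ball
$B_R(z)$ contains a point $x$ such that $g$ is affine on $B_r(x)$.
\end{lemma}

\begin{proof}
Put $s=2(r+2M+1)+1$, $t=2Mns^{n-1}+1$ and $R=nst$. The cube
$Q=z+\{0,\dots,st-1\}^n$ lies in $B_R(z)$. In the formula
$\Delta g(y)=\sum_i(\partial_ig(y)-\partial_ig(y-e_i))$ the $i$-th term
telescopes along each line parallel to $e_i$, so
$$\sum_{y\in Q}|\Delta g(y)|=-\sum_{y\in Q}\Delta g(y)\leq 2Mn(st)^{n-1}<t^n.$$
Cut $Q$ into $t^n$ cubes of side $s$. Since $\Delta g$ is an integer, it vanishes
on one of them. Let $x$ be the centre of that cube. Each $\partial_ig$ is
harmonic on $B_{r+2M}(x)$ with values in $[-M,M]$, so it is constant on $B_r(x)$
by Lemma~\ref{lem_flat}.
\end{proof}

\section{Slopes while husking}\label{sec_slopes}

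Let $A$ and $\Psi$ be as in Theorem~\ref{th_stab}. Fix $k$ and write
$g=(\Psi)_k$. Choose an integer $M\geq1$ with $A\subset[-M,M]^n$, and put
$$h(v)=\min_{p\in A}p\cdot v.$$
Clearly $\Psi(z+v)\geq\Psi(z)+h(v)$. The husking inherits this inequality.

\begin{lemma}\label{lem_slope}
For all $z,v\in\ZZ^n$ we have $g(z+v)\geq g(z)+h(v)$. In particular,
$|\partial_ig|\leq M$ for all $i$.
\end{lemma}

\begin{proof}
Given $G\in\Theta_k(\Psi)$, put
$\tilde G(z)=\min\bigl(\Psi(z),\,G(z+v)-h(v)\bigr)$. This function is
superharmonic, and the inequality for $\Psi$ gives
$$0\leq\Psi(z)-\tilde G(z)\leq\Psi(z+v)-G(z+v).$$
Hence $\tilde G\in\Theta_k(\Psi)$, with $C$ increased by $|v|$. Therefore
$g(z)\leq\tilde G(z)\leq G(z+v)-h(v)$, and we minimise over $G$. For the second
claim take $v=\pm e_i$.
\end{proof}

The hypothesis on $A$ says that no $m\in\ZZ^n$ lies in the convex hull of
$A\setminus\{m\}$. So there is a vector $v_m$ with
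\begin{equation}\label{eq_sep}
m\cdot v_m<p\cdot v_m\qquad\text{for all }p\in A\setminus\{m\}.
\end{equation}
These inequalities are strict and homogeneous, so we may take $v_m\in\ZZ^n$. Put
$$r=1+\max\bigl\{|v_m|: m\in\ZZ^n\cap[-M,M]^n\bigr\}.$$

\begin{lemma}\label{lem_touch}
If $g$ is affine on $B_r(x)$, then $g(x)=\Psi(x)$.
\end{lemma}

\begin{proof}
The slope $m$ of $g$ on $B_r(x)$ lies in $\ZZ^n\cap[-M,M]^n$. Let $v=v_m$. By
Lemma~\ref{lem_slope}, $m\cdot v=g(x+v)-g(x)\geq h(v)$. In view of
\eqref{eq_sep}, this forces $m\in A$ and $h(v)=m\cdot v$.

Put $\ell(z)=m\cdot z+c_m$. The function $g-\ell$ equals a constant $d$ on
$B_r(x)$, and by Lemma~\ref{lem_slope} it does not decrease under a step by $v$.
So $g-\ell\geq d$ on $B_1(P)$, where $P$ is the tube
$$P=\bigcup_{j\geq0}B_{r-1}(x+jv).$$
The tube is connected because $|v|\leq r-1$. Choose $G\in\Theta_k(\Psi)$ with
$G(x)=g(x)$. Then $G-\ell\geq d$ on $B_1(P)$, with equality at $x$. By
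Lemma~\ref{lem_min}(b), $G-\ell=d$ on all of $P$.

Let $C=C(G)$. For large $j$, \eqref{eq_sep} gives $\Psi=\ell$ on
$B_{C+1}(x+jv)$. Then $x+jv\notin B_C(D(\Psi))$, so $G=\Psi=\ell$ at this point.
Thus $d=0$, and $g(x)=\ell(x)\geq\Psi(x)\geq g(x)$.
\end{proof}

\section{Proof of Theorem~\ref{th_stab}}\label{sec_stab}

Take $M$ and $r$ from Section~\ref{sec_slopes} and $R$ from
Lemma~\ref{lem_affine}, and put $N=2MR$. These numbers depend only on $A$. By
Lemmas~\ref{lem_slope}, \ref{lem_affine} and \ref{lem_touch}, for every $k$ the
function $\Psi-(\Psi)_k$ has a zero in every ball $B_R(z)$. It changes by at most
$2M$ between neighbours, so
$$\Psi-(\Psi)_k\leq N\qquad\text{everywhere}.$$
Hence $\Theta_k(\Psi)=\Theta_N(\Psi)$ and $(\Psi)_k=(\Psi)_N=\psi$ for $k\geq N$.

Finally, let $z\notin B_{R+N}(D(\Psi))$. On $B_{R+N}(z)$ the function
$\psi-\Psi$ is superharmonic with values in $[-N,0]$. By Lemma~\ref{lem_flat} it
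is constant on $B_R(z)$, where it has a zero. So $\psi(z)=\Psi(z)$, and
$\psi\in\Theta_N(\Psi)$. \qed

\section{Proof of Theorem~\ref{th_soliton}}\label{sec_soliton}

If $H$ is the toppling function of the wave from $z_0$, then
$W^{z_0}\phi=\phi+\Delta H$. We include the standard proof of the following
principle \cite{FLP,KS}.

\begin{lemma}[Least action]\label{lem_least}
If $F:\ZZ^n\to\ZZ_{\geq0}$ satisfies $F(z_0)\geq1$ and $\phi+\Delta F\leq2n-1$,
then $H\leq F$. Consequently, $H$ does not depend on the order of topplings,
takes only the values $0$ and $1$, and is constant on each connected subset of
$\{\phi=2n-1\}$.
\end{lemma}

\begin{proof}
Let $f$ count the topplings made so far. After the first one, $f\leq F$. If
$f\leq F$ and $f(z)=F(z)$, then $z$ holds
$\phi(z)+\Delta f(z)\leq\phi(z)+\Delta F(z)\leq2n-1$ grains and cannot topple
legally. So $f\leq F$ at all times.

For the consequences, take as $F$ the toppling function for another order, or the
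constant $1$. Finally, a point with $2n-1$ grains topples if a neighbour does.
\end{proof}

Fix a primitive $q$. We write ``for $q\cdot z\ll0$'' to mean ``on some half-space
$\{q\cdot z\leq-C\}$'', and similarly for $q\cdot z\gg0$. Lattice half-spaces are
connected: a path between two points of a half-space can be pushed into it along
a coordinate direction.

Theorem~\ref{th_stab} applies to $A=\{0,q\}$ and $\Psi(z)=\min(0,q\cdot z)$. The
set $D(\Psi)$ contains $\{q\cdot z=0\}$ and lies in a slab. So $\Theta(\Psi)$
consists of the integer-valued superharmonic $G\leq\Psi$ for which $\Psi-G$ is
bounded and vanishes outside a slab. Let $\psi$ be the least of them, and put
$$\phi_q=2n-1+\Delta\psi.$$
Replacing $q$ by $-q$ subtracts $q\cdot z$ from $\Psi$ and from $\psi$, so
$\phi_{-q}=\phi_q$. Lemma~\ref{lem_slope} reads
\begin{equation}\label{eq_mono}
\psi(z+v)\geq\psi(z)+\min(0,q\cdot v).
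\end{equation}

The existence argument follows \cite[Section~3]{K}, with \eqref{eq_mono}
supplying the required comparison.

\begin{proposition}
The function $\phi_q$ is a soliton of direction $q$, and it is $w$-movable
whenever $q\cdot w=\pm1$.
\end{proposition}

\begin{proof}
If $\Delta\psi(z)\leq-2n$, then lowering $\psi$ by one at $z$ gives a smaller
element of $\Theta(\Psi)$. So $0\leq\phi_q\leq2n-1$. By \eqref{eq_mono}, $\phi_q$
is periodic under $\{v\in\ZZ^n:q\cdot v=0\}$. It equals $2n-1$ outside a slab.
It is not identically $2n-1$, since otherwise $-\psi\geq0$ would be harmonic,
hence constant. Thus $\phi_q(\cdot+w)\neq\phi_q$ when $q\cdot w\neq0$.

As $\phi_{-q}=\phi_q$, it suffices to treat $q\cdot w=1$. By \eqref{eq_mono},
$F=\psi(\cdot+w)-\psi$ takes values in $\{0,1\}$. It equals $1$ for
$q\cdot z\ll0$ and $0$ for $q\cdot z\gg0$, and
$\phi_q+\Delta F=\phi_q(\cdot+w)$ is stable. Send a wave from a point $z_0$ with
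$q\cdot z_0\ll0$. By Lemma~\ref{lem_least}, $H\leq F$, and $H=1$ for
$q\cdot z\ll0$. Hence $H=F$ outside a slab. The function $\psi+H$ is
superharmonic because $\phi_q+\Delta H$ is stable. So its translate
$(\psi+H)(\cdot-w)=\psi-(F-H)(\cdot-w)$ lies in $\Theta(\Psi)$. Minimality of
$\psi$ gives $H=F$, and $W^{z_0}\phi_q=\phi_q(\cdot+w)$.
\end{proof}

The next proposition completes the proof of Theorem~\ref{th_soliton}. The wave in
it may start anywhere, even inside the slab.

\begin{proposition}
If a soliton $\phi$ of direction $q$ is $w$-movable, then $q\cdot w=\pm1$ and
$\phi$ is a translate of $\phi_q$.
\end{proposition}

\begin{proof}
Let $W^{z_0}\phi=\phi(\cdot+w)\neq\phi$, with toppling function $H$. The function
$\rho=\phi-(2n-1)\leq0$ vanishes outside a slab, and
\begin{equation}\label{eq_move}
\Delta H=\rho(\cdot+w)-\rho\not\equiv0.
\end{equation}
By Lemma~\ref{lem_least} there are $a,b\in\{0,1\}$ with $H=a$ for
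$q\cdot z\gg0$ and $H=b$ for $q\cdot z\ll0$.

\emph{Step 1: $q\cdot w\neq0$.} The periods of $\phi$ preserve the nonempty
support of $\rho$, so they are orthogonal to $q$. They form a lattice of rank
$n-1$. So if $q\cdot w=0$, then $lw$ is a period for some $l\geq1$. By
\eqref{eq_move}, the nonnegative function $\sum_{j=0}^{l-1}H(\cdot+jw)$ is then
harmonic, hence identically $la$. This forces $H\equiv a$, contrary to
\eqref{eq_move}. Replacing $q$ by $-q$ if necessary, we may assume $q\cdot w>0$.

\emph{Step 2: $\rho$ is the Laplacian of an element of $\Theta(\Psi)$, after a
translation.} Define
$$G(z)=\sum_{j\geq0}\bigl(a-H(z+jw)\bigr).$$
The sum is finite, $G=0$ for $q\cdot z\gg0$, and $\Delta G=\rho$ by
\eqref{eq_move}. So $G$ is superharmonic and not constant, hence not bounded
below. This excludes $a=1$, and also $a=b=0$. Thus $a=0$, $b=1$, and
\begin{equation}\label{eq_G}
G\leq0,\qquad G(z+w)=G(z)+H(z),\qquad G(z)=\frac{\Psi(z)}{q\cdot w}+O(1).
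\end{equation}
Each $\partial_iG$ is therefore bounded, and it is harmonic for $q\cdot z\ll0$.
By Lemma~\ref{lem_flat} it is constant for $q\cdot z\ll0$. So $G$ is affine
there, with an integer slope, which by \eqref{eq_G} equals $q/(q\cdot w)$. Since
$q$ is primitive, $q\cdot w=1$.

After translating $\phi$, $H$, $G$ and $z_0$ by a multiple of $w$, we have
$G(z)=q\cdot z$ for $q\cdot z\ll0$. By \eqref{eq_G}, $G(z)-q\cdot z$ does not
increase under a step by $w$, so $G(z)\leq q\cdot z$ everywhere. Hence
$G\in\Theta(\Psi)$ and $G\geq\psi$.

\emph{Step 3: $G\leq\psi$.} First consider $E(z)=q\cdot z-G(z)\geq0$. It
satisfies $\phi+\Delta E=2n-1$, and $E=0<H$ for $q\cdot z\ll0$. By
Lemma~\ref{lem_least}, $E(z_0)=0$. As $\Delta E(z_0)=-\rho(z_0)=0$, we get
\begin{equation}\label{eq_source}
G(z)=q\cdot z\qquad\text{on }B_1(z_0).
\end{equation}

Let $G=\psi=\Psi$ outside $\{|q\cdot z|\leq C\}$. For $l>2C$ we have
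$G\leq\psi(\cdot+lw)$. Indeed, either $q\cdot z<-C$ and
$G(z)=\psi(z)\leq\psi(z+lw)$, or $q\cdot z\geq-C$ and $G(z)\leq0=\psi(z+lw)$.
Let $l\geq0$ be the least integer with $F=\psi(\cdot+lw)-G\geq0$, and suppose
that $l\geq1$.

We claim that $F(z_0)\geq1$. By \eqref{eq_source}, the superharmonic function
$u(z)=\psi(z+lw)-q\cdot z$ equals $F\geq0$ on $B_1(z_0)$. By \eqref{eq_mono},
$u(z+v)\geq u(z)$ when $q\cdot v\leq0$. So $u\geq0$ on $B_1(P)$, where
$P=\{z:q\cdot z\leq q\cdot z_0\}$. Since $u=l>0$ for $q\cdot z\ll0$,
Lemma~\ref{lem_min}(b) gives $u(z_0)>0$, as claimed.

The state $\phi+\Delta F=\phi_q(\cdot+lw)$ is stable, so $H\leq F$ by
Lemma~\ref{lem_least}. By \eqref{eq_G} this says $G(z+w)\leq\psi(z+lw)$ for all
$z$, which contradicts the minimality of $l$. Hence $l=0$, so $G=\psi$ and
$\phi=\phi_q$.
\end{proof}

\begin{remark}\label{rem_periodic}
Periodicity was used only in Step~1, and it is needed there. Let $n=2$,
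$w=(4,0)$ and $S=\{(0,0),(1,0)\}$. Let $\phi_0=3$ on $S+\ZZ w$ and on
$\{|z_2|\geq2\}$, and let $\phi_0=0$ elsewhere. Put
$\phi=\phi_0+\sum_{j\geq1}\Delta1_{S+jw}$. The wave from the origin topples
exactly $S$ and turns $\phi$ into $\phi(\cdot+w)$. So $\phi$ is movable and
equals $3$ outside a slab, but it is not periodic.
\end{remark}

\end{document}
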